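\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\act}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\wact}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Short Undecidability Proof for\\ Bisimilarity Checking on Normed PA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Yin, Fu, He, Huang and Tao proved that no relation between branching and weak bisimilarity is decidable on nPA (normed Process Algebras).
This paper gives a shorter proof, which assumes only the undecidability of Post's Correspondence Problem.
The reduction places a single restarting process in sequence after the rest of the system.
As a result no reachable process has more than two parallel components, and the bisimulations can be written down and checked directly.
\end{abstract}

\section{Introduction}

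Equivalence checking asks whether two finitely described systems behave alike.
When the systems have silent actions, the usual criteria are weak bisimilarity~\cite{Milner} and the finer branching bisimilarity~\cite{GW}.
A natural source of infinite-state instances is Mayr's hierarchy of Process Rewrite Systems~\cite{Mayr}.
In it BPA has sequential composition, BPP has parallel composition, and PA has both.

For normed systems there are several positive results.
Strong bisimilarity is decidable on nPA~\cite{HJ}, and branching bisimilarity is decidable on normed BPP~\cite{CHL} and on normed BPA~\cite{Fu}.
The situation changes when silent actions meet both operators.
Srba~\cite{Srba} proved weak bisimilarity undecidable on PA, and Jan\v{c}ar and Srba~\cite{JS} showed it to be $\Sigma^1_1$-complete.
These two results allow unnormed processes.
The main theorem of Yin, Fu, He, Huang and Tao~\cite{YFHHT} covers normed PA and every relation between the two bisimilarities.
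Theirs is the only proof of it that we know.

The reduction in~\cite{YFHHT} makes two processes equivalent when an instance of PCP (Post's Correspondence Problem) is solvable.
In the language of bisimulation games, Defender has to put the two halves of a solution on opposite sides, in two separate stages.
Three constants serve to restart generators, and each of them spawns arbitrarily many parallel components.
Much of the proof goes into following the stages and showing that these components help neither player.

We prove the same theorem with two changes that remove this work.
\begin{itemize}
\item
Equivalence corresponds to \emph{unsolvability}.
Attacker proposes a solution, and Defender refutes it in one reply, by producing the same two strings with a generator that can only produce unequal strings.
\item
Restarting is \emph{sequential}.
Every reachable process other than $\epsilon$ has the form $(K\,\|\,\alpha)D$, where $K$ is one of six control states and $\alpha$ is a stack.
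The constant $D$ runs only after $K$ and $\alpha$ have terminated, so no further components appear.
This one constant replaces all three restarting constants, including the one that deals with normedness.
\end{itemize}
The system has 20 rule schemes where that of~\cite{YFHHT} has 42.
Its correctness rests on a remark about silent cycles, three explicit bisimulations and a comparison of traces.
No analysis of optimal strategies is needed.

Several ingredients are borrowed.
The comparison of two stacks under two alternative masks comes from Srba's reduction~\cite{Srba}.
The blocking constant $Z$ is used as in~\cite{YFHHT}, which builds on that reduction.
Also from~\cite{YFHHT} is the use of silent cycles, both to make generation state preserving and to make the termination of a mask harmless.
Letting one side silently turn into the other is a simple case of Defender's Forcing~\cite{JS}.
Suffixes that absorb what precedes them are central to the study of normed BPA~\cite{Fu,YHH}.
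Guessing a position where two strings differ is the classical device in undecidability proofs for finite transducers~\cite{FR,Griffiths}.

Section~\ref{sec:pre} fixes the definitions, Section~\ref{sec:main} contains the proof, and Section~\ref{sec:con} records what else the proof gives.

\section{Preliminaries}\label{sec:pre}

A \emph{process algebra} $(\mathcal{C},\mathcal{A},\Delta)$ consists of finite sets of constants, actions and rules.
Processes are built from $\epsilon$ and the constants by sequential composition $PQ$ and parallel composition $P\,\|\,Q$.
Both operations are associative with unit $\epsilon$, and the second is commutative.
A rule has the form $A\act{\ell}P$ with $A\in\mathcal{C}$ and $\ell\in\mathcal{A}$.
The transition relation is the least one that contains the rules and in which $P\act{\ell}P'$ implies $PQ\act{\ell}P'Q$ and $P\,\|\,Q\act{\ell}P'\,\|\,Q$.
The algebra is \emph{normed} if every constant, and hence every process, can reach $\epsilon$.

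The action $\tau$ is \emph{silent} and the others are \emph{visible}.
For a string $\sigma$ of visible actions, $P\wact{\sigma}P'$ means that some path from $P$ to $P'$ is labelled $\sigma$ once its $\tau$'s are deleted.
In that case $\sigma$ is a \emph{trace} of $P$.
For empty $\sigma$ we write $P\Longrightarrow P'$.

\begin{definition}
A symmetric relation $\mathcal{S}$ is a \emph{weak bisimulation} if $P\,\mathcal{S}\,Q$ and $P\act{\ell}P'$ imply $Q\wact{\sigma}Q'$ for some $Q'$ with $P'\,\mathcal{S}\,Q'$, where $\sigma$ is empty if $\ell=\tau$ and is $\ell$ otherwise.
The union of all weak bisimulations is \emph{weak bisimilarity}~$\approx$.
\end{definition}

By induction on paths, $P\approx Q$ and $P\wact{\sigma}P'$ imply $Q\wact{\sigma}Q'$ for some $Q'\approx P'$.
In particular weakly bisimilar processes have the same traces.

\begin{definition}
A process $Q$ \emph{answers} a transition $P\act{\ell}P'$ \emph{within} a relation $\mathcal{S}$ if
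\begin{enumerate}
\item $\ell=\tau$ and $P'\,\mathcal{S}\,Q$, in which case we say that $Q$ \emph{waits}, or
\item $Q\Longrightarrow Q''\act{\ell}Q'$ for some $Q'',Q'$ with $P\,\mathcal{S}\,Q''$ and $P'\,\mathcal{S}\,Q'$.
\end{enumerate}
A symmetric relation $\mathcal{S}$ is a \emph{branching bisimulation} if, whenever $P\,\mathcal{S}\,Q$, the process $Q$ answers every transition of $P$ within $\mathcal{S}$.
The union of all branching bisimulations is \emph{branching bisimilarity}~$\simeq$.
\end{definition}

The relation $\simeq$ is a reflexive branching bisimulation contained in $\approx$.
To show that a symmetric relation $\mathcal{S}$ is contained in $\simeq$, it therefore suffices to find answers within $\mathcal{S}\cup{\simeq}$ for the pairs in $\mathcal{S}$.
All our bisimulation proofs have this form.
The first is a special case of a lemma of van Glabbeek and Weijland~\cite{GW}.

\begin{lemma}\label{lm:cycle}
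If $P\Longrightarrow Q$ and $Q\Longrightarrow P$, then $P\simeq Q$.
\end{lemma}
\begin{proof}
The hypothesis is symmetric, and $P\act{\ell}P'$ is answered by $Q\Longrightarrow P\act{\ell}P'$.
\qed\end{proof}

\section{Undecidability of nPA}\label{sec:main}

We reduce from the following problem, which Post~\cite{Post} proved undecidable.
\begin{center}
\fbox{\parbox{0.92\textwidth}{\textsc{Post's Correspondence Problem}\\
\textit{Input:} Pairs $(u_1,v_1),\dots,(u_n,v_n)$ of nonempty strings over a finite alphabet $\Sigma$.\\
\textit{Problem:} Is there a \emph{solution}, that is, a nonempty sequence of indices $i_1,\dots,i_m$ with $u_{i_1}\cdots u_{i_m}=v_{i_1}\cdots v_{i_m}$?}}
\end{center}
From an instance INST we shall compute a normed process algebra and two of its processes, $X$ and $D$, with the following properties.
\begin{itemize}
\item If INST has no solution, then $X\simeq D$ (Lemma~\ref{lm:yes}).
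\item If INST has a solution, then $X\not\approx D$ (Lemma~\ref{lm:no}).
\end{itemize}
For any $\mathcal{R}$ between $\simeq$ and $\approx$, it follows that $X\,\mathcal{R}\,D$ holds exactly when INST is unsolvable.
This gives the main theorem of~\cite{YFHHT}.

\begin{theorem}\label{thm:main}
No relation $\mathcal{R}$ with ${\simeq}\subseteq\mathcal{R}\subseteq{\approx}$ is decidable on $\mathrm{nPA}$.
\end{theorem}

\subsection{The nPA System}

We store two strings in one word by interleaving them.
Take an end marker $\#\notin\Sigma$, let $\Gamma_1,\Gamma_2$ be disjoint copies of $\Sigma\cup\{\#\}$, and put $\Gamma=\Gamma_1\cup\Gamma_2$.
Throughout, $w,w'$ range over $\Gamma^*$, $j$ over $\{1,2\}$ and $i$ over $\{1,\dots,n\}$.
Let $\pi_j(w)$ be the string over $\Sigma\cup\{\#\}$ spelled by those letters of $w$ that lie in $\Gamma_j$.
We call $w$ \emph{balanced} if $\pi_1(w)=\pi_2(w)$, and we write
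\[
w\equiv w' \quad\text{if}\quad \pi_1(w)=\pi_1(w') \text{ and } \pi_2(w)=\pi_2(w').
\]
For strings $y,z$ over $\Sigma\cup\{\#\}$, let $\pair{y}{z}\in\Gamma^*$ be the copy of $y$ in $\Gamma_1$ followed by the copy of $z$ in $\Gamma_2$.
Define
\[
p_i=\pair{u_i}{v_i},\qquad e=\pair{\#}{\#},\qquad L=\{p_1,\dots,p_n\}^*e .
\]
Then
\begin{equation}\label{eq:pcp}
\text{INST has a solution iff $p_iw$ is balanced for some $i$ and some $w\in L$.}
\end{equation}

Each letter of $\Gamma$ serves both as a constant and as an action, so a word over $\Gamma$ is also a sequential process.
The constants and actions are
\begin{align*}
\mathcal{C}&=\Gamma\cup\{D,C,C_1,C_2,M_1,M_2,U,G,F,Z\},\\
\mathcal{A}&=\Gamma\cup\{\lambda,\lambda_1,\lambda_2,\lambda_M,\lambda_Z,\tau\},
\end{align*}
and the rules are listed in Fig.~\ref{fig:rules}.
The constants $M_1,M_2,Z$ reach $\epsilon$ by one visible action, and every other constant reaches $\epsilon$ silently.
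So the algebra is normed.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{5pt}
\begin{array}{|l|lll|}
\hline
\text{Restart}
 & D\act{\tau}(C\,\|\,G)D & D\act{\tau}(C_j\,\|\,Ue)D & D\act{\tau}\epsilon\\
\hline
\text{Control}
 & C\act{\tau}C_j & C_j\act{\lambda_j}M_j & C_j\act{\tau}\epsilon\\
 & \multicolumn{2}{l}{M_j\act{x}M_j\quad(x\notin\Gamma_j)} & M_j\act{\lambda_M}\epsilon\\
\hline
\text{Stack}
 & U\act{\tau}Up_i & U\act{\lambda}Zp_i & U\act{\tau}\epsilon\\
 & G\act{\tau}Gx & G\act{\tau}F\pair{a}{b}\quad(a\neq b) & G\act{\tau}\epsilon\\
 & F\act{\tau}F\pair{a}{a} & F\act{\lambda}Z & F\act{\tau}\epsilon\\
 & Z\act{\lambda_Z}\epsilon & x\act{x}\epsilon & x\act{\tau}\epsilon\\
\hline
\end{array}
\]
\caption{The Rules, for $a,b\in\Sigma\cup\{\#\}$, $x\in\Gamma$, $1\le i\le n$ and $j\in\{1,2\}$}
\label{fig:rules}
\end{figure}

For a \emph{control} $K\in\{C,C_1,C_2,M_1,M_2,\epsilon\}$ and a \emph{stack} $\alpha\in\{\epsilon,U,G,F,Z\}\,\Gamma^*$ we write
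\[
[K,\alpha]=(K\,\|\,\alpha)D .
\]
Thus $[\epsilon,\epsilon]=D$.
In every other case a transition of $[K,\alpha]$ rewrites either $K$ or the first constant of $\alpha$, and the final $D$ is blocked.
The two processes to be compared are
\[
X=[C,Ue]\qquad\text{and}\qquad D .
\]

Informally, $U$ generates the candidate solutions, while $G$ and $F$ generate unbalanced words.
The action $\lambda$ freezes the generated word behind $Z$.
The control $C$ offers a choice of two masks, and the mask $M_j$ hides everything about a word except $\pi_j$.
The process $D$ may also run $U$, but only with a control that has already given up one of the masks.
Hence $D$ can copy $X$ if $X$ chooses a mask before freezing its word.
If $X$ freezes its word first, $D$ has to use $G$.

\subsection{Silent Cycles}

Let
\[
\mathcal{D}=\{P\mid D\Longrightarrow P\Longrightarrow D\}.
\]
Any two members of $\mathcal{D}$ are branching bisimilar by Lemma~\ref{lm:cycle}.

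\begin{lemma}\label{lm:D}
The set $\mathcal{D}$ has the following members.
\begin{enumerate}
\item $[K,w]\in\mathcal{D}$ for all $K\in\{C,C_1,C_2,\epsilon\}$ and all $w$.
\item $[C_j,Uw]\in\mathcal{D}$ for all $w\in L$.
\item If $w\in L$ is unbalanced, then $[C,Fw']\in\mathcal{D}$ for some $w'\equiv w$.
\end{enumerate}
\end{lemma}
\begin{proof}
None of these processes contains $M_1$, $M_2$ or $Z$, so each of them silently reaches $[\epsilon,\epsilon]=D$.
It remains to reach them from $D$.
For (1) and (2) take
\[
D\act{\tau}[C,G]\Longrightarrow[C,Gw]\Longrightarrow[K,w],
\qquad
D\act{\tau}[C_j,Ue]\Longrightarrow[C_j,Uw].
\]
In (3) the strings $\pi_1(w)$ and $\pi_2(w)$ are distinct, and each contains $\#$ exactly once, at its end.
Neither is therefore a prefix of the other, and we can write $\pi_1(w)=c_1\cdots c_k\,a\,y$ and $\pi_2(w)=c_1\cdots c_k\,b\,z$ with letters $a\neq b$.
Put
\[
w'=\pair{c_1}{c_1}\cdots\pair{c_k}{c_k}\pair{a}{b}\pair{y}{z}.
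\]
Then $w'\equiv w$ and $D\Longrightarrow[C,G\pair{y}{z}]\act{\tau}[C,F\pair{a}{b}\pair{y}{z}]\Longrightarrow[C,Fw']$.
\qed\end{proof}

\subsection{Checking Phase}

We compare two words first under one mask, and then with both masks on offer.

\begin{lemma}\label{lm:mask}
If $\pi_j(w)=\pi_j(w')$, then $[M_j,w]\simeq[M_j,w']$.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the symmetric relation consisting of all such pairs.
There are three kinds of transition of $[M_j,w]$.
\begin{itemize}
\item
The control moves.
The answer is the same move.
A loop leaves the pair unchanged, and $\lambda_M$ leads to $[\epsilon,w]$ and $[\epsilon,w']$, which are both in $\mathcal{D}$ by Lemma~\ref{lm:D}(1).
\item
The first letter $x$ of $w$ is removed, and $x\notin\Gamma_j$.
The answer is the loop $M_j\act{x}M_j$ if the label is $x$, and to wait if it is $\tau$.
Since $\pi_j$ is unaffected, the new pair is in $\mathcal{S}$.
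\item
The first letter of $w=xr$ is removed with label $\ell\in\{x,\tau\}$, and $x\in\Gamma_j$.
Then $w'=sxr'$, where $s$ has no letter from $\Gamma_j$ and $\pi_j(r')=\pi_j(r)$.
The path $[M_j,w']\Longrightarrow[M_j,xr']\act{\ell}[M_j,r']$ is an answer within $\mathcal{S}$.
\qed
\end{itemize}
\end{proof}

\begin{proposition}\label{pro:check}
If $w\equiv w'$, then $[C,Zw]\simeq[C,Zw']$.
Conversely, if $[C,Zw]$ and $[C,Zw']$ have the same traces, then $w\equiv w'$.
\end{proposition}
\begin{proof}
Relate $[K,Zw]$ to $[K,Zw']$ for every control $K$ and all $w\equiv w'$, and answer each transition by applying the same rule.
A move of the control stays in this relation.
The only other move is $\lambda_Z$, which leads to $[K,w]$ and $[K,w']$.
These are branching bisimilar by Lemma~\ref{lm:mask} if $K$ is $M_1$ or $M_2$, and by Lemma~\ref{lm:D}(1) otherwise.

For the converse consider the traces $\lambda_j\lambda_Z t$ of $[C,Zw]$ with $t\in\Gamma_j^*$.
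After $\lambda_j$ the control is $M_j$.
It has no transition labelled $\tau$, $\lambda_Z$ or a letter of $\Gamma_j$, so it stays in place and blocks $D$.
The letters of $t$ must thus come from $w$, each letter of which may be either performed or skipped.
Hence the longest such $t$ spells $\pi_j(w)$, and the traces determine both $\pi_1(w)$ and $\pi_2(w)$.
\qed\end{proof}

\subsection{Generating Phase}

We can now prove the two properties from which Theorem~\ref{thm:main} was derived.

\begin{lemma}\label{lm:yes}
If INST has no solution, then $X\simeq D$.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ relate, in both directions, every $P=[C,Uw]$ with $w\in L$ to every $Q\in\mathcal{D}$.
It contains $(X,D)$.
A transition $Q\act{\ell}Q'$ is answered by $P\Longrightarrow D\Longrightarrow Q\act{\ell}Q'$.
The transitions of $P$ are the following.
\begin{itemize}
\item
$P\act{\tau}[C,Up_iw]$.
Here $Q$ waits, and the new pair is in $\mathcal{S}$.
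\item
$P\act{\tau}[C,w]$ or $P\act{\tau}[C_j,Uw]$.
Again $Q$ waits.
The target is in $\mathcal{D}$ by Lemma~\ref{lm:D}(1,2), so it is branching bisimilar to $Q$.
\item
$P\act{\lambda}[C,Zp_iw]$.
The word $p_iw\in L$ is unbalanced by~(\ref{eq:pcp}).
Lemma~\ref{lm:D}(3) gives $w'\equiv p_iw$ with $[C,Fw']\in\mathcal{D}$.
The answer is
\[
Q\Longrightarrow D\Longrightarrow[C,Fw']\act{\lambda}[C,Zw'].
\]
Indeed $P\,\mathcal{S}\,[C,Fw']$, and $[C,Zp_iw]\simeq[C,Zw']$ by Proposition~\ref{pro:check}.
\qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lm:no}
If INST has a solution, then $X\not\approx D$.
\end{lemma}
\begin{proof}
By~(\ref{eq:pcp}) and the rules for $U$, we have $X\wact{\lambda}[C,Zw]$ for some balanced $w$.
Suppose $X\approx D$.
Then $D\wact{\lambda}Q$ for some $Q$ with the same traces as $[C,Zw]$.

After its last visit to $D$ before the action $\lambda$, the path to $Q$ enters $[C,G]$ or some $[C_j,Ue]$.
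From there the control moves only silently, while the stack performs $\lambda$ and becomes some $Zw'$, which has no silent move.
So $Q=[K,Zw']$ with $K\in\{C,C_1,C_2,\epsilon\}$.
Both $\lambda_1$ and $\lambda_2$ are traces of $[C,Zw]$, hence of $Q$.
As $Z$ blocks $D$, this forces $K=C$.

Since $C_j$ cannot become $C$, the path entered $[C,G]$.
The rules for $G$ and $F$ now give
\[
w'=\pair{c_1}{c_1}\cdots\pair{c_k}{c_k}\pair{a}{b}\,r
\]
for some $k\ge0$, some letters $a\neq b$ and some $r\in\Gamma^*$, so $w'$ is unbalanced.
But $w'\equiv w$ by Proposition~\ref{pro:check}, and $w$ is balanced.
This is a contradiction.
\qed\end{proof}

\section{Conclusion}\label{sec:con}

The undecidability on nPA needs very little parallelism: one finite control running beside one stack is enough.
Two further facts can be read off the proof.
\begin{enumerate}
\item
The related pairs come from the unsolvable instances of PCP, so no relation between $\simeq$ and $\approx$ is even semidecidable on nPA.
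\item
Lemma~\ref{lm:no} uses only one property of $\approx$, namely that for related $P,Q$ each $P\wact{\sigma}P'$ is matched by some $Q\wact{\sigma}Q'$ such that $P'$ and $Q'$ have the same traces.
Theorem~\ref{thm:main} therefore extends to every relation that contains $\simeq$ and has this property.
\end{enumerate}
The paper~\cite{YFHHT} also has a separate result on normed one counter nets, which we have not revisited.
Our construction uses both kinds of composition, and so it does not bear on weak bisimilarity for normed BPA or normed BPP.

\begin{thebibliography}{99}

\bibitem{CHL}
Czerwi\'nski, W., Hofman, P., Lasota, S.:
Decidability of branching bisimulation on normed commutative context-free processes.
In: CONCUR 2011. LNCS, vol. 6901. Springer (2011)

\bibitem{FR}
Fischer, P.C., Rosenberg, A.L.:
Multitape one-way nonwriting automata.
J. Comput. Syst. Sci. 2, 88--101 (1968)

\bibitem{Fu}
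Fu, Y.:
Checking equality and regularity for normed BPA with silent moves.
In: ICALP 2013. LNCS, vol. 7966. Springer (2013)

\bibitem{GW}
van Glabbeek, R.J., Weijland, W.P.:
Branching time and abstraction in bisimulation semantics.
J. ACM 43(3), 555--600 (1996)

\bibitem{Griffiths}
Griffiths, T.V.:
The unsolvability of the equivalence problem for $\Lambda$-free nondeterministic generalized machines.
J. ACM 15(3), 409--413 (1968)

\bibitem{HJ}
Hirshfeld, Y., Jerrum, M.:
Bisimulation equivalence is decidable for normed process algebra.
In: ICALP 1999. LNCS, vol. 1644. Springer (1999)

\bibitem{JS}
Jan\v{c}ar, P., Srba, J.:
Undecidability of bisimilarity by Defender's forcing.
J. ACM 55(1) (2008)

\bibitem{Mayr}
Mayr, R.:
Process rewrite systems.
Inf. Comput. 156, 264--286 (2000)

\bibitem{Milner}
Milner, R.:
Communication and Concurrency.
Prentice Hall (1989)

\bibitem{Post}
Post, E.L.:
A variant of a recursively unsolvable problem.
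Bull. Amer. Math. Soc. 52, 264--268 (1946)

\bibitem{Srba}
Srba, J.:
Undecidability of weak bisimilarity for PA-processes.
In: DLT 2002. LNCS, vol. 2450, pp. 197--208. Springer (2003)

\bibitem{YFHHT}
Yin, Q., Fu, Y., He, C., Huang, M., Tao, X.:
Branching bisimilarity checking for PRS.
In: ICALP 2014. LNCS, vol. 8573. Springer (2014). Full version: arXiv:1402.0050

\bibitem{YHH}
Yin, Q., Huang, M., He, C.:
Two lower bounds for BPA.
arXiv:1702.05578 (2017)

\end{thebibliography}

\end{document}
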